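\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sR}{\mathsf{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Breathers for the defocusing quintic NLS on perturbations of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

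\begin{abstract}
We construct a smooth nontrapping metric $g$ and a smooth positive function $a$ on $\R^3$, both trivial outside the unit ball, such that the energy-critical equation $i\partial_tu+\Delta_gu=a|u|^4u$ has an exponentially localized solution which is periodic in time up to a phase. Thus large-data scattering can fail under a compact perturbation that preserves nontrapping, the Strichartz estimates, and the defocusing sign. The coefficient $a$ may be traded for a potential without bound states. The main step is an exact controllability theorem, which cancels the radiation in infinitely many harmonics by using the singularities of the solution in complex time.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $g$ is a smooth metric and $a$ a smooth positive function on $\R^3$, with $g$ Euclidean and $a=1$ outside the unit ball. We study large solutions of the defocusing energy-critical equation
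\begin{equation}\label{e:main}
i\partial_tu+\Delta_gu=a(x)|u|^4u .
\end{equation}
Its conserved energy
\[
E(u)=\int_{\R^3}\frac12|du|_g^2+\frac a6|u|^6\,dg
\]
controls the $\dot H^1$ norm. Assume that $g$ is nontrapping, so that every geodesic escapes to infinity. The linear flow then satisfies the global Strichartz estimates without loss \cite{ST,RT}, and small solutions scatter. The question is whether large ones do.

For the unperturbed equation they do, by the theorems of Bourgain \cite{Bou} and Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}. Killip, Visan, and Zhang \cite{KVZ} proved the same outside a strictly convex obstacle. For $a\equiv1$ and any nontrapping $g$, Jao \cite{Jao} proved global wellposedness and showed that a failure of scattering would produce a nonzero solution with precompact orbit. He excluded such solutions by a Morawetz inequality when $g$ is close to flat, and suggested that this smallness is not needed.

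Restrictions of the same origin appear in neighboring problems. Large-data scattering with a potential \cite{Hon}, or with a variable coefficient in the nonlinearity, is proved under repulsivity conditions; see the survey of results in \cite{LS}. For the quintic wave equation, Lafontaine and Laurent \cite{LL} record the conjecture that nontrapping suffices and, under a nonreconcentration hypothesis, reduce it to the absence of precompact solutions. In each case one would like to know whether a defocusing equation with a dispersive linear part can hold a solution in a compact set forever. We show that it can.

\begin{thm}\label{t:main}
There exist a smooth nontrapping metric $g$ and a smooth function $a>0$ on $\R^3$, with $g$ Euclidean and $a=1$ outside the unit ball, such that \eqref{e:main} has a nonzero smooth solution
\[
u(t,x)=e^{-i\lambda t}U(t,x),\qquad |u|+|\nabla u|\le Ce^{-|x|/C},
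\]
with $\lambda\in\R$ and $U$ periodic in $t$. In particular, the orbit of $u$ is precompact in $H^1$, $\|u\|_{L^{10}_{t,x}}=\infty$, and $u$ scatters in neither time direction.
\end{thm}

The coefficient can be moved into the lower order terms of the linear operator.

\begin{thm}\label{t:variants}
Each of the following equations has a nonzero solution of the same form, for some smooth nontrapping metric $g$ which is Euclidean outside the unit ball.
\begin{itemize}
\item[(a)] $i\partial_tu+\Delta_gu-Vu=|u|^4u$, for some real $V\in C_0^\infty$ with $-\Delta_g+V\ge C^{-1}(-\Delta_g)$.
\item[(b)] $i\partial_tu+|g|^{1/4}\Delta_g(|g|^{-1/4}u)=|u|^4u$, where $|g|=\det g_{jk}$.
\end{itemize}
\end{thm}

The operator in (a) has no negative eigenvalue and no zero resonance. The operator in (b) is the Laplace--Beltrami operator on half-densities, which is the conjugated operator used in \cite[Section 4]{Jao}.

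We do not decide Jao's question in its literal form, that is, for \eqref{e:main} with $a\equiv1$. The freedom to vary $a$ is essential to our proof of Proposition~\ref{p:seed}. The theorems do show that an affirmative answer could not rest only on nontrapping, linear dispersion, and the sign of the nonlinearity.

The solutions are not standing waves, and the main difficulty is radiation. The nonlinearity generates harmonics throughout the continuous spectrum, and each of them would normally carry energy to infinity. For this reason breathers are rare and structurally unstable \cite{SK,Sig,GGSZ}. The known breathers for wave equations in periodic media avoid the problem by placing all harmonics in spectral gaps \cite{BCLS,HOR}. Here there are no gaps, so infinitely many amplitudes must be cancelled exactly. The $n$th harmonic has wave number about $\sqrt n$, and such waves are too densely spaced to be separated stably on a bounded interval.

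We treat the radial variable as an evolution variable, following Kirchg\"assner \cite{Kir}, and regard the coefficients as controls. First we connect the origin to infinity approximately. Then we insert \emph{zones}, in which the solution has a singularity at a complex point $r=S(t)$ that moves with the complex time $t$. A perturbation of $a$ that is singular near $S(t)$ acts on the $n$th harmonic at spatial frequency of order $n$, and this separates the harmonics. Four such singularities, one for each real component of the Cauchy data, control all sufficiently high harmonics. The remaining finitely many equations are solved by Brouwer's theorem. Finally, we realize the resulting radial operator by a nontrapping metric which is not rotationally symmetric.

Several tools come from other settings. Cauchy problems in the space variable were used for boundary control by Laurent and Rosier \cite{LR}. Our approximate connections enlarge the set of available controls by taking limits, as in Jurdjevic--Kupka \cite{JK}. Steering a continuum of states by one control is studied in ensemble control \cite{BCR,ABS}. That complex singularities govern exponentially small radiation goes back at least to Segur and Kruskal \cite{SK}; for movable singular surfaces see \cite{KL}. We select a frequency by the Wiman--Valiron method \cite{Hay} and use counterterms as in Moser \cite{Mos}. On the geometric side, Lam \cite{Lam} has shown that a simple manifold may contain a closed minimal surface.

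\textbf{Outline of paper}. Section~\ref{s:prelim} sets up the spatial Cauchy problem and its singularities. Approximate connections are built in Section~\ref{s:approx}, and zones in Section~\ref{s:zones}. Section~\ref{s:obs} contains the main estimate, which Section~\ref{s:exact} converts into an exact nonlinear statement. The metrics are constructed in Section~\ref{s:metric}, and the theorems are proved in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection{Spatial dynamics}

Fix a transcendental number $\omega\in(0,1)$. We look for solutions $e^{-i\omega t}U(t,r)$ with $U$ of period $2\pi$ in $t$. Put
\[
e_n(t)=e^{-int},\qquad \Lambda=i\partial_t+\omega,\qquad k=|\Lambda|^{1/2},\qquad \lambda_n=n+\omega,\qquad k_n=|\lambda_n|^{1/2}.
\]
The modes $n\ge0$ are called \emph{open} and the modes $n<0$ \emph{closed}. We write $U=U_o+U_c$ accordingly. Let $X_s$ be the Banach algebra with norm $\sum|U_n|e^{s|n|}$, and let $\X$ be the Fr\'echet space $\bigcap_{s<2}X_s$. A \emph{polynomial} in $t$ always means a trigonometric polynomial. Set $U^*(t)=\overline{U(\bar t)}$ and $F(U)=U^3(U^*)^2$.

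A \emph{medium} is a triple $(\ell,m,c)$ of bounded, nonnegative, piecewise smooth functions on a compact interval. It transports \emph{data} $Z=(U,P)$ from left to right by
\begin{equation}\label{e:medium}
U_r=\ell P,\qquad P_r=-m\Lambda U+cF(U).
\end{equation}
If the medium is smooth and positive and we take $\int\sqrt{\ell m}\,dr$ as the new variable $r$, this becomes
\begin{equation}\label{e:radial}
A^{-1}(AU_r)_r+\Lambda U=aF(U),\qquad A=\sqrt{m/\ell},\quad a=c/m.
\end{equation}

We use three elementary facts. First, the \emph{flux}
\[
\J(Z)=\Bigl(\sum\Im\overline{U_n}P_n,\ \sum n\Im\overline{U_n}P_n\Bigr)
\]
is independent of $r$. Second, if a medium carries $(U,P)$ to $(U',P')$, then the reversed medium carries $(U',-P')$ to $(U,-P)$. Third, solutions may be translated in $t$, and multiplied by a scalar $H\ne0$ if $c$ is replaced by $|H|^{-4}c$.

For complex $r$ we regard $V=U^*$ as an independent unknown. With $Y=(U,V)$, $\sigma_3=\diag(1,-1)$, and $P$ doubled in the same way, the system reads
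\begin{equation}\label{e:complex}
Y_r=\ell P,\qquad P_r=-m(i\sigma_3\partial_t+\omega)Y+c(UV)^2Y.
\end{equation}

\subsection{The Cauchy problem}

We use the following form of the Cauchy--Kovalevskaya theorem \cite{Nir,Nis}. Consider $W_r=H(r,t,W,W_t)$ for $t$ in an open set $O\subset\C$. Suppose that $H$ is affine in $W_t$, with coefficients that are holomorphic in $(t,W)$, and bounded and Lipschitz in $W$ in a ball of fixed radius about the initial value. Then there is a unique holomorphic solution for $0\le r\le1/C$ at the points at distance more than $1$ from $\partial O$. It is Lipschitz in the data and in $L^1_r$ forcing terms, and holomorphic in parameters. The proof iterates the integral equation, so a bounded kernel independent of $t$ may be inserted in that equation.

\begin{lma}\label{l:CK}
Consider
\[
Y_r=\ell P,\qquad P_r=bY_t+G(r,t,Y,P),\qquad 0\le r\le L,\quad t\in O,
\]
where $\ell,b$ are bounded and all terms are holomorphic except in $r$. Let $\mu\ge\max(1,1/L)$ and use the norm $\mu|Y|+|P|$. Let $Z^0$ solve the system up to an error of size $\varepsilon$ in $L^1_rL^\infty_t$. Suppose that $|G_Y|\lesssim\mu^2$ and $|G_P|\lesssim\mu$ within distance $1$ of $Z^0$.

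If $\varepsilon\le e^{-C\mu L}$, then data within $\varepsilon$ of $Z^0(0)$ give a solution at the points at distance more than $CL/\mu$ from $\partial O$. This solution stays within $e^{C\mu L}\varepsilon$ of $Z^0$. For linear systems no smallness is needed.
\end{lma}

\begin{proof}
In the variables $\mu r$, $\mu^2t$, $(\mu Y,P)$, the equation for $Z-Z^0$ has bounded Lipschitz coefficients. Apply the theorem $O(\mu L)$ times. Each step removes a strip of width $\mu^{-2}$ from $O$ and multiplies the difference by a constant.
\end{proof}

The lemma applies along paths in the complex $r$ plane. It also applies when the path depends holomorphically on $t$, since this only adds a multiple of $P$ to $G$.

\subsection{Movable singularities}

Consider
\begin{equation}\label{e:zone}
Y_{rr}+Y+i\nu\sigma_3Y_t=a(r)(UV)^2Y,\qquad 0\le\nu\le1,
\end{equation}
where $a$ is holomorphic, bounded in $C^2$, and $|a-1|\le1/100$. Put
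\[
\xi=1/(UV),\qquad \varphi=\tfrac12\log(U/V),\qquad q=\xi_r,\qquad v=\varphi_r.
\]
We say that $Y$ has a \emph{regular singularity} along a holomorphic curve $r=S(t)$ if $\xi\to0$ as $x=r-S(t)\to0$ in a sector, and in that sector
\begin{equation}\label{e:regular}
|q^2-\tfrac43|,\ |\varphi|,\ |v|<1/10.
\end{equation}

\begin{lma}\label{l:sing}
Let $t$ range over a disc of small radius $\delta$, with $|S'|\lesssim1$ and $a$ defined for $|x|<\delta$. Suppose that $Y$ has a regular singularity in the sector $|x|<\delta$, $|\arg x-\frac\pi2|<1$. Then the following hold on the concentric disc of radius $\delta/2$.
\begin{itemize}
\item[(a)] $Y$ extends to $|x|<\delta/C$, $|\arg x-\frac\pi2|<\pi$, where
\[
q^2=\tfrac43a+O(|x|/\delta),\qquad \varphi=\varphi_0(t)+O(|x|),\qquad v=\tfrac{i\nu}2S'+O(\sqrt{|x|/\delta}).
\]
\item[(b)] Let $\eta=\delta^{10}$. Let $\tilde Y$ solve \eqref{e:zone} with $a,\nu$ changed by $O(\eta^{10})$, and suppose $\tilde Y-Y=O(\eta^{10})$ for $|x-4i\eta|<\eta$. Then $\tilde Y$ continues to a sector of radius $2\eta$ and the same opening about a curve $\tilde S=S+O(\eta^2/\delta)$, on which $\tilde\xi=0$. In this sector $\tilde q,\tilde\varphi,\tilde v$ are within $O(\delta^4)$ of the limits of $q,\varphi,v$ at $x=0$.
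\end{itemize}
\end{lma}

\begin{proof}
Take $(t,\xi)$ as independent variables and write $r=R(t,\xi)$. Substituting $U,V=\xi^{-1/2}e^{\pm\varphi}$ in \eqref{e:zone} gives
\begin{gather*}
R_\xi=1/q,\qquad \varphi_\xi=v/q,\qquad \xi v_\xi=v-\tfrac{i\nu}2R_t,\\
\xi(q^2)_\xi=3q^2-4a(R)+4\xi^2\bigl(1+v^2+i\nu(\varphi_t-vR_t)\bigr).
\end{gather*}
Set $\alpha=v-\frac{i\nu}2R_t$ and $\gamma=q^2-\frac43a(R)$. Then $W=(R,R_t,\varphi,\alpha,\gamma)$ satisfies
\[
W_\xi=\xi^{-1}\diag(0,0,0,1,3)W+H(\xi,W,W_t),
\]
with $H$ regular and affine in $W_t$. Start from a point $\xi_1$ corresponding to the middle of the sector. There $R_t$ is bounded by Cauchy's estimate, since $R=S+O(|\xi|)$. Move along a circular arc and then radially inward. Such paths have length $O(|\xi_1|)$, and the propagator of the singular term is a contraction on them.

The Cauchy--Kovalevskaya theorem therefore gives a bounded solution for $0<|\xi|\le|\xi_1|\le\delta/C$. For this solution $H=O(1/\delta)$, so
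\[
|\gamma|\lesssim|\gamma(\xi_1)||\xi/\xi_1|^3+|\xi|/\delta,\qquad
|\alpha|\lesssim|\alpha(\xi_1)||\xi/\xi_1|+(|\xi|/\delta)\log|2\xi_1/\xi|.
\]
Taking $|\xi_1|\sim\delta$ proves (a). For (b), start from the point $\xi_1$ corresponding to $x\approx4i\eta$, where $\tilde W-W=O(\eta^5)$. By (a), we obtain $\tilde\gamma=O(\eta/\delta)$ and $\tilde\alpha=O(\sqrt{\eta/\delta})$. Integrating $R_\xi=1/q$ down to $\xi=0$ locates $\tilde S$.
\end{proof}

\section{Approximate connections}\label{s:approx}

For $\mu\ge0$, a \emph{spring}, a \emph{mass}, and a \emph{kick} of strength $\mu$ send $(U,P)$ respectively to
\[
(U+\mu P,P),\qquad (U,P-\mu\Lambda U),\qquad (U,P+\mu F(U)).
\]
These are the media with only one nonzero coefficient. A \emph{tube} of area $A$ is the medium $(1/A,A,0)$ on an interval. A \emph{chain} is a finite composition of such maps. Chains are homeomorphisms of $\X^2$.

Let $\B$ be a closed finite-dimensional ball. A \emph{family} is a continuous function of $\theta\in\B$. In a family of chains, the strengths and areas may depend continuously on $\theta$. Let $\cR$ be the closure in $C(\B;\X^2)$ of the families $T_\theta(W_\theta,0)$, where $T_\theta$ is a family of chains. The set $\cR$ is invariant under families of chains.

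\begin{prop}\label{p:rest}
Every family with zero flux belongs to $\cR$.
\end{prop}

A family with zero flux can be approximated by families of polynomials with zero flux, as follows. Given $s<s'<2$, discard the modes $|n|\ge N$ and then set
\begin{equation}\label{e:aux}
U_n=e^{-s'n+in^2},\qquad N\le n\le2N+2.
\end{equation}
The flux is now $O(e^{-2s'N})$. Cancel it by choosing $P_N,P_{N+1}=O(e^{-s'N})$. The total change tends to zero in $X_s^2$ as $N\to\infty$.

\subsection{Open modes}

\begin{lma}\label{l:open}
If $Z$ is a family of open data with zero flux and $\sigma$ is a family of closed functions, then $Z+(\sigma,k\sigma)\in\cR$.
\end{lma}

\begin{proof}
Give open data the norm $\sum e^{2n}(k_n^2|U_n|^2+|P_n|^2)^{1/2}$, which tubes of area $1$ preserve. Call an open family of finite norm \emph{good} if the conclusion holds for every $\sigma$. Limits of good families are good. Call $\frac12(U_c+k^{-1}P_c)$ the \emph{growing part} of a datum. A tube of area $1$ and length $L$ multiplies it by $e^{kL}$, and multiplies $\frac12(U_c-k^{-1}P_c)$ by $e^{-kL}$.

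We use the following criterion. Suppose that for all small closed $\sigma\in C(\B;X_2)$ there is $Z_\sigma\in\cR$ with growing part $\sigma$ and bounded closed part, whose open part tends to $Z$ as $\sigma\to0$. Then $Z$ is good. Indeed, the numbers $k_n$, $n\ge0$, are rationally independent because $\omega$ is transcendental. By Kronecker's theorem there are lengths $L\to\infty$ with $e^{ik_nL}\to1$ for every $n\ge0$. For polynomial $\sigma$, apply these tubes to $Z_{e^{-kL}\sigma}$ and pass to the limit.

The criterion shows that open families $(U,0)$ are good. It also shows that tubes of any area preserve goodness, since on a closed mode their matrices dominate the identity entrywise. On open modes a tube is conjugate, by a fixed diagonal matrix, to the rotations by the angles $k_nL$. Using Kronecker's theorem again, we may act on any one open mode by
\[
\begin{pmatrix}\cos\phi&(k_nA)^{-1}\sin\phi\\-k_nA\sin\phi&\cos\phi\end{pmatrix},\qquad A=A(\theta)>0,
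\]
leaving the others fixed. Products of these give all constant elements of $SL_2(\R)$ and all families $\diag(A,A^{-1})$. Hence they give all families of real shears $P_n\mapsto P_n+b(\theta)U_n$.

Next let $(U,P)$ be good and let $\mu\|U\|_{X_2}^4$ be small. After a kick, $(U+\sigma',P+k\sigma')$ has growing part $\sigma'+\frac\mu2k^{-1}F(U+\sigma')_c$. By contraction we can make this any small $\sigma$. Thus $(U,P+\mu F(U+\sigma')_o)$ is good for some $\sigma'=O(\mu\|U\|_{X_2}^5)$.

Suppose that $(U,P)$ has modes in $[0,2N+2]$, and let $D$ be a real diagonal matrix on these modes, with entries $d_n\ne0$. Conjugate a kick of strength $\mu H^{-6}$ by the matrices $\diag(Hd_n,(Hd_n)^{-1})$, and let $H\to\infty$. The other modes receive $O(1/H)$. We conclude that
\begin{equation}\label{e:galerkin}
(U,\,P+\mu DF(DU))\quad\text{is good for every family }\mu\ge0.
\end{equation}

We may assume that $Z=(U,P)$ has been truncated as in \eqref{e:aux}. We claim that, for each $\theta$, the convex cone generated by the vectors $\pm U_ne_n$ and $DF(DU)$ is the whole space $\{P':\J(U,P')=0\}$. These spaces have constant dimension. So compactness and a partition of unity will express $P$ as a finite combination of generators with continuous nonnegative coefficients. Starting from $(U,0)$, this proves the lemma.

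The generators lie in the stated space. Suppose that $\psi$ has nonnegative real inner product with all of them. We must show that $\psi_n=ib_nU_n$, with $b_n$ real and affine in $n$. Clearly $\Re\overline{\psi_n}U_n=0$. Moreover the polynomial
\[
p(D)=\frac d{d\varepsilon}\Big|_{\varepsilon=0}\int_0^{2\pi}|D(U+\varepsilon\psi)|^6\,dt
\]
is nonnegative. The average of $\int|DU|^6$ over the signs of the $d_n$ depends only on the moduli $|d_nU_n|$. Hence the same average of $p$ vanishes, and $p\equiv0$.

Let $n+n'=2j$ with $n\ne j$. The coefficient of $d_nd_{n'}d_j^4$ in $\int|DU|^6$ is a positive multiple of $|U_j|^2\Re(U_nU_{n'}\overline{U_j}{}^2)$, so this quantity has derivative zero along $\psi$. On the range \eqref{e:aux} write $\psi_n=ib_nU_n$. Since $U_{j-1}U_{j+1}\overline{U_j}{}^2$ is not real, we get $b_{j-1}+b_{j+1}=2b_j$. After subtracting the vector corresponding to an affine $b_n$, we may assume that $\psi=0$ on this range.

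For $n<N$ we then have $\Re(\psi_nU_{2j-n}\overline{U_j}{}^2)=0$ for $j=N$ and $j=N+1$. The two phases $2(j-n)^2-n^2$ differ by a nonzero integer, so they are not congruent modulo $\pi$. Hence $\psi_n=0$.
\end{proof}

\subsection{Closed modes}

\begin{lma}\label{l:closed}
Let $Z$ be a family of polynomial data of degree at most $N$. There are families $\tilde Z$, arbitrarily close to $Z$ and with the same flux, which a chain maps to data satisfying $P_c=-kU_c$.
\end{lma}

\begin{proof}
Consider $K$ cells, each a unit mass followed by a unit spring. They map $Z$ to $G\,(W,Q)$, where $G=(N+3)^K$ and $(W,Q)$ is bounded independently of $K$. They map $(e_n,0)$ to a datum with first component $u_K(\lambda_n)e_n$, where
\[
u_0=1,\qquad u_1=1-\lambda,\qquad u_{j+1}=(2-\lambda)u_j-u_{j-1}.
\]
Thus $|u_K(\lambda_n)|\ge(N+4)^K$ for $n\ge\Omega:=N+7$.

For $\sigma$ closed and $H$ large, add $G\,u_K(\Lambda)^{-1}(He_\Omega+e_{2\Omega}\sigma^*)$ to the first component of $Z$. This does not change the flux. Follow the cells by a kick of strength $(GH)^{-4}$. With $w=W+e_{2\Omega}\sigma^*$, the kick adds to $P$ the quantity
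\[
GH^{-4}F(He_\Omega+w)=G\bigl(He_\Omega+3w+2e_{2\Omega}w^*+O(1/H)\bigr).
\]
The condition $P_c=-kU_c$ becomes
\[
2\sigma+O(1/H)=-(Q+kW+3W)_c .
\]
On bounded subsets of $X_2$ the remainder has Lipschitz constant $O(1/H)$. For a large $H$ independent of $K$, we obtain a bounded solution $\sigma$, continuous in $\theta$. The perturbation of $Z$ tends to zero as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rest}]
We may assume that the family $(U,P)$ is polynomial. Apply Lemma~\ref{l:closed} to $(U,-P)$. After changing the sign of its second component, the output lies in $\cR$ by Lemma~\ref{l:open}. Now apply the reversed chain.
\end{proof}

\subsection{Generating open modes from closed ones}

\begin{prop}\label{p:seed}
Let $\cC_0\subset\X$ be either the space of closed functions or a nonempty open set. Every datum with zero flux is a limit of scalar multiples of data $T(W,0)$, where $T$ is a chain and $W\in\cC_0$.
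\end{prop}

\begin{proof}
The set of such limits is invariant under chains. Let $\cC$ consist of those $W$ for which $(W,0)$ is such a limit. By Proposition~\ref{p:rest} it suffices to show that $\cC=\X$. Apply a mass and a kick of strength $O(1/\mu)$, then a spring of strength $\mu\to\infty$. This shows that the closed cone $\cC$ is invariant under
\[
W\mapsto(\Lambda-b)W\qquad\text{and}\qquad W\mapsto W+bF(W),\qquad b\ge0.
\]

We claim that, for all large $L$, $\cC$ contains every polynomial $\Pi$ with modes in $[L,2L-4]$. If $\cC_0$ is open, choose a polynomial $W\in\cC_0$ of degree less than $L-1$. Apply $(\Lambda/L)^K$ to $W+(\Lambda/L)^{-K}\Pi$ and let $K\to\infty$.

In the other case, let $W$ have modes in $[-L,-1]$, and put $b=(1-\omega/L)^{K/2}$. Let $\mathsf P$ be the projection onto the modes $n<-L$. Solve $\sigma+b\mathsf PF(W+\sigma)=0$ by contraction in $X_s$, where $e^s=b^{-1/(8L)}$. Then $\sigma\to0$ in $\X$ as $K\to\infty$, and
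\[
W_K=W+b(1-\mathsf P)F(W+\sigma)\in\cC,\qquad |(W_K)_n|\le b^{n/(8L)}\quad(n\ge0).
\]
Take real numbers $b_j$, vanishing unless $L\le j\le2L-4$, and a large fixed $N$. Set
\[
p_K(\lambda)=(\lambda/L)^K\prod_{j=0}^N\bigl(\lambda-\lambda_j+b_j(L/\lambda_j)^K\bigr).
\]
For large $K$ its zeros are nonnegative, so $b^{-1}p_K(\Lambda)W_K\in\cC$. The closed part of this function is $O(b)$. The modes $n>N$ contribute at most
\[
\sum_{n>N}e^{2n}(n+1)^{K+N+1}b^{n/(8L)-1},
\]
which tends to zero if $N$ is large in terms of $L$. For $0\le j\le N$ we have $p_K(\lambda_j)\to b_j\prod_{i\ne j}(\lambda_j-\lambda_i)$. Hence $\cC$ contains every real linear combination of the functions $F(W)_ne_n$, $L\le n\le2L-4$.

Now take $W=e_{-1}+e_{-L}+\eta\sum_{1<j<L}x_je_{-j}$ with $\eta$ real. For $n$ in this range and $j=2L-2-n$,
\[
F(W)_n=\eta(3x_j+2\overline{x_{L+1-j}})+O(\eta^2).
\]
The real-linear map $x\mapsto(3x_j+2\overline{x_{L+1-j}})_j$ is invertible. Dividing by $\eta$ and letting $\eta\to0$ proves the claim.

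Finally, let $W$ be any polynomial, of degree less than a large integer $n$. By the claim with $L=11n$, the function $\Pi=e_{12n}+e_{17n}+\eta e_{19n}W^*$ lies in $\cC$. So does $F(\Pi)$. Modulo modes in $[n,100n]$, we have $F(\Pi)=2\eta W+O(\eta^2)$. Apply $p(\Lambda)=\prod_{j=n}^{100n}(\Lambda-\lambda_j)$, divide by $2\eta$, and let $\eta\to0$. This gives $p(\Lambda)W\in\cC$. Since $p(\Lambda)$ is invertible on polynomials of degree less than $n$, we conclude that $\cC=\X$.
\end{proof}

\section{Zones}\label{s:zones}

\subsection{A model solution}

Fix parameters $1\gg h\gg\epsilon\gg\kappa\gg\nu>0$, each small in terms of the preceding ones, with $\nu=1/(M+\omega)$ for an integer $M$. In the medium $(1,\nu,a)$ on $[-\pi,\pi]$, removing the factor $e_M$ from $U$ turns \eqref{e:complex} into \eqref{e:zone}. This substitution preserves the condition of zero flux.

We begin with $\nu=0$, $a=e^{4\epsilon r}$, and $U=V=\rho$. The equation $\rho''+\rho=e^{4\epsilon r}\rho^5$ has solutions
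\[
\rho(r;\zeta)=e^{-\epsilon r}f_\epsilon(\zeta e^{(i+\epsilon)r}),
\]
where $f_\epsilon(w)/w$ is a power series in $w^4$. The series is obtained by contraction near $w=0$, since the multiplier $(in+\epsilon(n-1))^2+1$ vanishes at $n=1$ and has size $\sim n^2$ for $n\ge5$. Explicitly,
\[
f_0(w)=12^{1/4}w(1+w^4)^{-1/2}.
\]
By continuous dependence and Lemma~\ref{l:sing}(b), the four singularities persist for small $\epsilon$. Rescaling $w$ and using $f_\epsilon(iw)=if_\epsilon(w)$, we keep them at $w^4=-1$. They then lie at
\begin{equation}\label{e:S0}
r=S_j^0=\frac{(2j-5)\pi/4+i\log\zeta}{1-i\epsilon},\qquad j=1,2,3,4.
\end{equation}

Let $\zeta$ depend on time by
\[
\zeta(t)=\frac{e^h\kappa\,e^{-it-1}}{1-(1-\kappa)e^{-it-1}}.
\]
Then $\zeta=O(\kappa)$ for $\Im t\le2/3$. For $\Im t\le1+\kappa^2$, it lies within $O(\kappa)$ of the disc with diameter $[0,e^h]$. At $t=i$ we have $\zeta=e^h$ and $dS_j^0/dt=1/(\kappa(1-i\epsilon))$.

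Prescribe at $r=0$ the datum
\begin{equation}\label{e:datum}
Z_0+Z_0^*+\kappa'(\cos t,\pm\sin t),\qquad Z_0(t)=(\rho,\rho')(0;\zeta(t)).
\end{equation}
It is real for real $t$, so the first component of its flux vanishes. The second is a quadratic polynomial in $\kappa'$, with constant term $O(\kappa^2)$ and leading coefficient of either sign. We choose the sign and a real $\kappa'=O(\kappa)$ to make it vanish.

For $-2/3\le\Im t\le2$ the datum \eqref{e:datum} is $Z_0+O(\kappa)$. Apply Lemma~\ref{l:sing}(b) with $\zeta$ in place of $t$, which is allowed because $\nu=0$. The solution has regular singularities $S_j$, and as functions of $\zeta$ these converge to \eqref{e:S0} in $C^2$ as $\kappa\to0$.

For $1\le y\le1+\kappa^2$, call the part of $S_j(\R+iy)$ lying in $\Im r>-h$ an \emph{arch of level} $y$. Up to a small error, the arches are
\[
\phi\longmapsto\frac{(2j-5)\pi/4+\phi+i(h+\log\cos\phi)}{1-i\epsilon},\qquad |\phi|\lesssim\sqrt h.
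\]
They have slope $O(\sqrt h)$ and rise above the real axis. They touch a common line of slope $\epsilon$ at the four points $r_j=S_j^0(i)$. The singularities with $\Im t<y$ lie below the arches of level $y$.

\subsection{Admissible solutions}

Let $1\le s\le1+\kappa^2$, and suppose that curves $S_j$ are given. The $j$th \emph{notch} consists of the points with $|\Re(r-r_j)|\le\epsilon^2/s$ that lie on or above the arch of level $s$. Let $D_s$ be the rectangle $|\Re r|<4s$, $|\Im r|<3sh$, with the four notches and their complex conjugates removed. Put
\begin{align*}
\mathcal V_s&=\{(t,r):-s/2<\Im t<s,\ |\Re r|<3s,\ -sh/2<\Im r<2sh\},\\
\cU_s&=\{(t,r)\in\mathcal V_s:r\in D_s,\ r-S_j(t)\notin\mathsf C_s\text{ whenever }S_j(t)\text{ is defined}\},
\end{align*}
where $\mathsf C_s$ is the closed downward cone $|\arg(ix)|\le1/(2s)$. The slices $t=\mathrm{const}$ of $\cU_s$ are simply connected. For real $t$ no cones are removed. Fix a cutoff $\chi\in C_0^\infty(-\pi,\pi)$ with $0\le\chi\le1$, equal to $1$ on $[-3.1,3.1]$.

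\begin{define}\label{d:adm}
A \emph{zone} is a part of a medium on which, after a time translation, multiplication by a scalar, and removal of $e_M$, the equation is \eqref{e:zone} on $[-\pi,\pi]$. A solution is \emph{admissible of width} $s$ if the following hold in each zone, with some constant $C_0$.
\begin{itemize}
\item[(i)] There are holomorphic functions $S_j$ whose graphs are nonempty closed subsets of $\mathcal V_s$, with $\|S_j-S_j^0\|_{C^2}<\epsilon^4$ as functions of $\zeta$.
\item[(ii)] $a=e^{4\epsilon r}+\chi\beta$, where $\beta$ is holomorphic on $D_s$, real on the real axis, and $\|\beta\|_{C^2}<\epsilon$.
\item[(iii)] $Y$ extends holomorphically to $\cU_s$, with $|Y|<C_0\operatorname{dist}(\cdot,\partial\cU_s)^{-1/2}$. It has regular singularities along the $S_j$, and \eqref{e:regular} holds where $|r-S_j(t)|<sh$.
\end{itemize}
We also require that outside the parts $|r|<3$ of the zones, the solution is holomorphic and less than $C_0$ in modulus for $|\Im t|<s$.
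\end{define}

We always assume that these inequalities hold with a positive margin. Constants below may depend on that margin, on $C_0$, and on the fixed parameters of the medium, but not on $s$ or $\delta$. Let $\cH_s$ be the space of bounded holomorphic functions $\beta$ on $D_s$, one for each zone.

\begin{lma}\label{l:stab}
Consider an admissible solution of width $s$, and a small $0<\delta<s-1$. Perturb the following by at most $\exp(-\delta^{-C})$: the datum at one end, in $X_s^2$; the functions $\beta$, in $\cH_s$; the parameter $\nu$ in \eqref{e:zone}; and the medium outside the zones, in $L^1$, keeping it bounded.

Then the new solution is admissible of width $s-\delta$. The margins decrease by $O(\delta)$, and the $S_j$ move by $O(\delta^{10})$. The change in the datum at the other end extends to an analytic function of the complexified perturbation in the same ball, bounded by $1$ in $X_{s-\delta}$.
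\end{lma}

\begin{proof}
Let $\eta$ be a small multiple of $\delta^{10}$. Take a point of $\cU_{s-\delta/4}$ with $|r-S_j(t)|\ge\eta/2$ for all $j$. It can be joined to the end of the zone by a path of bounded length in its slice, which stays at distance $\gtrsim\eta\delta$ from $\partial\cU_s$. Near this path the solution is bounded by a power of $1/\delta$. Apply Lemma~\ref{l:CK}, with $\mu$ a larger power of $1/\delta$, along these paths and along the rest of the medium. For $\Im t<0$ use the conjugate paths. This constructs the new solution away from the singularities, within $O(\eta^{10})$ of the old one, and proves the last assertion.

Near the singularities apply Lemma~\ref{l:sing}(b) on discs of radius $\sim\delta$. The $S_j$ move by $O(\eta^2/\delta)\ll\eta\delta$. Since the cones widen by an angle $\sim\delta$, the two regions together cover the new set $\cU_{s-\delta}$. Lemma~\ref{l:sing}(b) gives (iii), and Cauchy's estimate gives (i) and (ii).
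\end{proof}

Say that a zone \emph{covers} the times with $|\Re t|\le\kappa\epsilon^3$, measured in its own time variable.

\begin{lma}\label{l:config}
There are a smooth positive medium and an admissible solution with zero flux, of width greater than $1$, such that every time is covered by a zone. Its right end datum can be taken to be a polynomial with at least two nonzero modes.
\end{lma}

\begin{proof}
The model solution satisfies Definition~\ref{d:adm} with $\nu=0$. Lemma~\ref{l:stab} allows us to pass to small $\nu>0$, keeping one end datum. This gives one zone, and finitely many time translates cover all times.

It remains to join two admissible solutions. By Lemma~\ref{l:stab}, all data near the right end datum of the first are right end data of admissible solutions, of slightly smaller width. These data include an open set $\mathcal O_1\subset\X^2$ containing a polynomial with zero flux. In the same way we obtain an open set $\mathcal O_2$ of left end data for the second solution.

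By Proposition~\ref{p:rest} and reversal, some chain maps a point of $\mathcal O_1$ to a datum $(W,0)$. Hence the image of $\mathcal O_1$ contains $(W,0)$ for an open set of $W$. By Proposition~\ref{p:seed}, another chain maps one of these to a nonzero multiple of a point of $\mathcal O_2$. Rescale the second solution and concatenate.

After finitely many such steps, use Lemma~\ref{l:stab} to make the chains smooth and positive and to adjust the right end datum.
\end{proof}

\section{An observability estimate}\label{s:obs}

Consider an admissible solution whose zones cover all times. Let $\cL\beta$ be the derivative of the right end datum in the direction $\beta$, with the left end datum fixed. By Lemma~\ref{l:stab}, $\cL$ maps $\cH_s$ to $X_{s-\delta}^2$ with norm at most $\exp(\delta^{-C})$. The purpose of this section is to invert it at high frequency.

\begin{prop}\label{p:obs}
Let $\delta$ be small, let $s-\delta\ge1$, and let the solution have width $s+5\delta$. Every $Z\in X_s^2$ can be written as
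\[
Z=\cL\beta+p,\qquad \|\beta\|_{\cH_{s-\delta}}\lesssim\|Z\|_{X_s},
\]
where $\beta$ is real on the real axis and $p$ is a polynomial of degree at most $\delta^{-10}$.
\end{prop}

\subsection{The limiting equation}

Near a singularity, high frequency solutions of the linearized equation will converge to solutions of
\begin{equation}\label{e:limit}
\psi''=\sigma_3\psi+\frac3{4z^2}\begin{pmatrix}3&2\\2&3\end{pmatrix}\psi .
\end{equation}
Write $\mathfrak c(\psi)=\lim_{z\to0}z^{3/2}(\psi_1+\psi_2)$, and put $(w_0,\dots,w_4)=(-2,-\frac12,0,\frac12,2)$.

\begin{lma}\label{l:model}
Let $0<\vartheta<1/10$ and $1\le j\le4$. Let $\psi\ne0$ solve \eqref{e:limit} along the line $z=\varsigma e^{i\vartheta}$, $\varsigma\in\R$, indented to pass above $0$. Suppose that
\[
|\psi|\lesssim e^{w_{j-1}\varsigma}\quad(\varsigma\to-\infty),\qquad |\psi|\lesssim e^{w_j\varsigma}\quad(\varsigma\to+\infty).
\]
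Then $\mathfrak c(\psi)\ne0$.
\end{lma}

\begin{proof}
Put $d=\psi_1-\psi_2$. Then $\psi_1+\psi_2=d''-\frac34z^{-2}d$, and
\[
(z\partial_z+\tfrac12)(z\partial_z-\tfrac12)(z\partial_z-\tfrac32)(z\partial_z-\tfrac92)d=z^4d.
\]
The number $-\mathfrak c$ is the coefficient of $z^{1/2}$ in the Frobenius expansion of $d$. The operator $\sR d(z)=e^{i\pi/4}d(e^{-i\pi/2}z)$ acts on solutions and preserves $\mathfrak c$. From the four exponents, its characteristic polynomial is
\begin{equation}\label{e:char}
(\sR-1)^2(\sR^2+1)=\sR^4-2\sR^3+2\sR^2-2\sR+1.
\end{equation}

One solution is the Meijer function $G=G^{4,0}_{0,4}\bigl((z/4)^4\,\big|-\frac18,\frac18,\frac38,\frac98\bigr)$. It is asymptotic to a nonzero multiple of $e^{-z}$ in $|\arg z|<5\pi/4$; see \cite[Section 5.7]{Luk}. Therefore the solutions
\[
G,\ \sR G,\ \sR^{-1}G,\ \sR^2G\quad\text{on }\arg z=\vartheta,\qquad
\sR^2G,\ \sR^3G,\ \sR G,\ \sR^4G\quad\text{on }\arg z=\pi+\vartheta
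\]
have, in this order, the exponential rates $-\cos\vartheta$, $-\sin\vartheta$, $\sin\vartheta$, $\cos\vartheta$ in $|z|$. In particular, any four consecutive $\sR^nG$ form a basis. Since $\mathfrak c$ is not identically zero, $\mathfrak c(G)\ne0$.

The hypotheses place $d$ in the span of the first $j$ members of the first list, and in the span of the first $5-j$ members of the second. By \eqref{e:char}, for $j=1,2,3,4$ this makes $d$ a multiple of
\[
G,\qquad \sR G,\qquad (\sR^3-2\sR^2)G,\qquad \sR^2G
\]
respectively. On each of these, $\mathfrak c=\pm\mathfrak c(G)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:obs}}

We work with the complexified system and take real parts at the end.

\subsubsection*{Duality}
The linearization of \eqref{e:complex} is symmetric for the pairing $\int_0^{2\pi}Y\cdot Y'\,dt$, where $Y\cdot Y'=UV'+VU'$. Let $(\psi,\varpi)$ be the solution of the linearized system with right end datum $\Psi$. If $\cL\beta=(\dot Y,\dot P)$, then, up to a fixed factor in each zone,
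\begin{equation}\label{e:dual}
\langle\cL\beta,\Psi\rangle:=\int_0^{2\pi}\dot P\cdot\psi-\dot Y\cdot\varpi\,dt=\sum_{\text{zones}}\int\chi\beta B\,dr,\qquad B(r)=\int_0^{2\pi}(UV)^2Y\cdot\psi\,dt.
\end{equation}
Put $N=\delta^{-10}$. Let $\Psi$ be a polynomial with no modes $|n|\le N$, normalized by $\max|\Psi_n|e^{-s|n|}=1$. We claim that $|\langle\cL\beta,\Psi\rangle|\ge1$ for some $\beta$ in the unit ball of $\cH_{s-\delta}$. Given this, finite-dimensional duality solves $\cL\beta=Z$ in any finite set of modes $|n|>N$, with a uniform bound. Montel's theorem then gives the proposition.

Suppose that the claim fails along a sequence of solutions with $\delta\to0$. We pass to subsequences freely. Write $\Psi=\Psi^++\Psi^-$, where $\Psi^\pm$ decays as $\Im t\to\pm\infty$, and define $\psi^\pm$ and $B^\pm$ accordingly. By conjugation symmetry we may assume that the normalizing maximum occurs in $\Psi^+$.

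\subsubsection*{An upper bound for $B^+$}
In any zone, let $r_*=S_j(t_*)$, where $|\Re t_*|\le2\kappa\epsilon^3$ and $|\Im t_*-s|\le\delta/2$. We show that
\begin{equation}\label{e:upper}
|B^+(r_*)|\lesssim1/\delta.
\end{equation}
The point $r_*$ lies in a notch of $D_{s-\delta}$, and $\beta=1/(r-r_*)$ has norm $O(1/\delta)$. Insert it in \eqref{e:dual}. In the term containing $B^+$, lift the parts of the real axis lying under the arches of level $s+3\delta$ onto those arches. This produces the residue at $r_*$.

For $r$ on the new contour we may move the integral defining $B^+(r)$ to $\Im t=s+2\delta$. There Lemma~\ref{l:CK}, with $\mu\sim1/\delta$, gives $|\psi^+|\le e^{C/\delta}\sum_{n>N}e^{-\delta n}$. So the new contour contributes $o(1)$. The term containing $B^-$ is treated with the conjugate contour and has no residue. This proves \eqref{e:upper}. From now on write $\psi=\psi^+$.

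\subsubsection*{Choice of a frequency}
Let $\Phi(y)=(y-s+\delta/2)^{-2}$ for $y>s-\delta/2$. The maximum
\[
\cM=\max|\Psi^+(t)|e^{-\Phi(\Im t)}
\]
is attained at some $t_1$, with $\Im t_1=y_1$. Evaluating on $\Im t=s-\delta/4$ shows that $\cM\ge1$. Put $\tau=-\Phi'(y_1)$. Since $e^{Ny}\max_{\Im t=y}|\Psi^+|$ is nonincreasing, we have $\tau\ge N$. Also $\Phi(y_1)\sim\tau^{2/3}$, and $\Phi'(y)=-\tau(1+o(1))$ for $|y-y_1|\le\tau^{-2/5}$.

Work in a zone that covers $t_1$. Apply Lemma~\ref{l:CK} with $\mu\sim\sqrt\tau$, starting from the right end of the medium. By Definition~\ref{d:adm}(iii), we obtain
\begin{equation}\label{e:crude}
|\psi|+|\psi_r|\le\cM\exp\bigl(\Phi(\Im t)+C\sqrt\tau\bigr)
\end{equation}
at the points of $\cU_{s+\delta}$ with $|\Im t-y_1|\le\tau^{-2/5}$ that lie at distance $\gtrsim\tau^{-1/2}$ from the cones.

\subsubsection*{Choice of a singularity}
Form a path through the four points $S_j(t_1)$. It follows the arches of level $y_1$ where $|\Re(r-r_j)|\le2\epsilon^2$, and joins these arcs by segments. It continues with slope $\epsilon$ for a distance $1/2$ at either end. Its slope is $\epsilon+O(\epsilon^2)$ everywhere. Indent it above each $S_j(t_1)$ by a circular arc of radius $\tau^{-1/2}$, and parametrize it by arclength $\varsigma$.

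For $|t-t_1|\le\tau^{-2/5}$, move the path by $\sum_j\chi_j(\varsigma)(S_j(t)-S_j(t_1))$. Here the cutoffs $\chi_j$ have disjoint supports and bounded derivatives, vanish at the ends, and equal $1$ on a fixed neighborhood of the $j$th indentation. Call the result $\Gamma(\varsigma,t)$, and set
\[
W(\varsigma,t)=(\psi,\tau^{-1/2}\psi_r)(t,\Gamma(\varsigma,t)),\qquad \Theta(t)=\Phi(\Im t)+\tau^{4/3}|t-t_1|^2.
\]
Let $w(\varsigma)$ be continuous and piecewise linear, zero at the left end, with slopes $w_0,\dots,w_4$ and corners at the four indentations. Let $(\varsigma_2,t_2)$ maximize
\[
|W(\varsigma,t)|\exp\bigl(-\Theta(t)-\sqrt{\nu\tau}\,w(\varsigma)\bigr).
\]
Applying Lemma~\ref{l:CK} from the end of the path to the right end of the medium shows that this maximum is at least $\cM e^{-C\sqrt\tau}$. Comparison with \eqref{e:crude} gives $|t_2-t_1|\lesssim\tau^{-5/12}\ll\tau^{-2/5}$. With $y_2=\Im t_2$, we also have
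\begin{equation}\label{e:N}
\cN:=|W(\varsigma_2,t_2)|\ge\cM\exp\bigl(\Phi(y_2)-C\sqrt\tau\bigr)\ge\exp(\tau^{2/3}/C).
\end{equation}

Rescale by $\hat t=\tau(t-t_2)$ and $\hat\varsigma=\sqrt{\nu\tau}(\varsigma-\varsigma_2)$. Maximality gives
\begin{equation}\label{e:max}
|W|\le\cN\,\mathsf E\,e^{\sqrt{\nu\tau}(w(\varsigma)-w(\varsigma_2))},\qquad \mathsf E=e^{\Theta(t)-\Theta(t_2)}=e^{-\Im\hat t+o(|\hat t|)}.
\end{equation}
By Cauchy's estimate and the equation, $W/\cN$ converges locally uniformly to a nonzero limit. The limit is entire in $\hat t$ and bounded by a multiple of $|e^{i\hat t}|$. By Liouville's theorem it is $e^{i\hat t}$ times a function of $\hat\varsigma$.

Suppose that the distance from $\varsigma_2$ to the indentations is $\gg\tau^{-1/2}$. Then $|Y|^4=o(\tau)$ there, and the limit solves $\psi''=\sigma_3\psi$ along the rescaled path. The exponential rates of this equation are close to $\pm1$ and $\pm\epsilon$, and they are strictly separated by the $w_j$. On a full line, possibly with a corner, no nonzero solution is $O(e^{w_j\hat\varsigma})$. The same holds on the half-lines arising at the two ends, since $w_0<-1$ and $w_4>1$. This is a contradiction.

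Hence $\varsigma_2$ is within $O(\tau^{-1/2})$ of the $j$th indentation for some $j$. Put
\[
x=r-S_j(t),\qquad z=\sqrt{\nu\tau}\,x,\qquad \tilde\psi=\cN^{-1}e^{-\varphi_0(t)\sigma_3}\psi.
\]
By Lemma~\ref{l:sing}(a), $a(UV)^2=\frac34x^{-2}(1+O(|x|/\delta))$. In the variables $(\hat t,z)$ the linearized equation becomes
\begin{equation}\label{e:inner}
z^2\tilde\psi_{zz}=\frac34\begin{pmatrix}3&2\\2&3\end{pmatrix}\tilde\psi-iz^2\sigma_3\tilde\psi_{\hat t}+O(|x|/\delta)\,(\tilde\psi,z\tilde\psi_z).
\end{equation}
Thus $\tilde\psi\to e^{i\hat t}\psi_\infty(z)$, where $\psi_\infty\ne0$ solves \eqref{e:limit}. By \eqref{e:max} and Lemma~\ref{l:model}, $\mathfrak c:=\mathfrak c(\psi_\infty)\ne0$.

\subsubsection*{Behavior near the singularity}
Let $|t-t_2|\lesssim\tau^{-9/20}$ and $-\frac14\le\arg x\le\pi+\frac14$. Start from the indentation and apply Lemma~\ref{l:CK}, in the variable $x$, along arcs and outward rays. This gives
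\begin{equation}\label{e:outer}
|\tilde\psi|+|\tilde\psi_z|\lesssim\mathsf E\,e^{C|z|},\qquad \tau^{-1/2}\le|x|\lesssim\tau^{-9/20}.
\end{equation}
For smaller $x$, the vector $\mathbf v=z^{3/2}(\tilde\psi,z\tilde\psi_z)$ satisfies, by \eqref{e:inner},
\[
z\mathbf v_z=\mathsf A\mathbf v+O(|z|)\mathbf v+O(|z|^2)\mathbf v_{\hat t},
\]
where the constant matrix $\mathsf A$ has eigenvalues $0,1,3,4$. Its propagator is bounded along inward rays. The linear Cauchy--Kovalevskaya theorem gives $|\mathbf v|\lesssim\mathsf E$, and Cauchy's estimate gives $|\mathbf v_{\hat t}|\lesssim\mathsf E$. Duhamel's formula then shows that $\mathbf v$ is within $O(|z|^{1/2}\mathsf E)$ of its limit at $z=0$, uniformly along the sequence. Comparing with $\psi_\infty$ at a small fixed $z$, we find that
\begin{equation}\label{e:coefficient}
z^{3/2}(\tilde\psi_1+\tilde\psi_2)\to\mathfrak c\,e^{i\hat t}\qquad\text{as }z\to0\text{ and }\tau\to\infty.
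\end{equation}

\subsubsection*{A lower bound for $B^+$}
Take $r_*=S_j(t_2)$. Deform the integral defining $B^+(r_*)$ to the contour
\[
\Im(t-t_2)=\min\bigl(-\tau^{-1}+\tfrac1{10}|\Re(t-t_2)|,\ \tau^{-9/20}\bigr).
\]
This is allowed because the excluded times lie in a steep upward wedge with vertex $t_2$. By \eqref{e:crude} and \eqref{e:N}, the horizontal part contributes $O(\cN\exp(-\frac12\tau^{11/20}))$. On the slanted part $\mathsf E\lesssim e^{-|\hat t|/20}$ and $|z|\lesssim\tau^{-1/2}|\hat t|$. So by \eqref{e:outer} the portion with $|x|\ge\tau^{-1/2}$ is negligible as well.

On the remaining portion we have $x=-(1+o(1))S_j'(t_2)\hat t/\tau$, and
\[
(UV)^2Y\cdot\psi=\cN\xi^{-5/2}\bigl(\tilde\psi_1+\tilde\psi_2+O(|x||\tilde\psi|)\bigr),\qquad \xi=(1+o(1))qx.
\]
By \eqref{e:coefficient} and dominated convergence,
\[
|B^+(r_*)|\sim\cN\tau^{9/4}\Bigl|\mathfrak c\int\hat t^{-4}e^{i\hat t}\,d\hat t+o(1)\Bigr|.
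\]
The contour passes below $0$ and rises to infinity on both sides, so the integral equals $\pi/3$. In view of \eqref{e:N} and $\tau\ge\delta^{-10}$, this contradicts \eqref{e:upper}. \qed

\section{Exact connections}\label{s:exact}

Fix the medium and solution of Lemma~\ref{l:config}, with end data $Z_-$ and $Z_+$. Fix $s>1$ smaller than its width.

\begin{prop}\label{p:exact}
There is a finite-dimensional space $E$, consisting of all polynomial data up to some degree and containing $Z_+$, with the following property. Let $\varepsilon>0$. Let $Z'_\pm$ be continuous families over a compact metric space, uniformly close enough to $Z_\pm$ in $X_s^2$; the required closeness does not depend on that space.

Then there are continuous families $e\in E$ and $\beta$, of size at most $\varepsilon$, such that adding $\chi\beta$ to $a$ in the zones gives a medium which carries $Z'_-$ to $Z'_++e$. The functions $\beta$ are real on the real axis, and are holomorphic and bounded by $\varepsilon$ on a fixed neighborhood of $[-\pi,\pi]$.
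\end{prop}

\begin{proof}
Put $\delta_n=\delta_0/(n+1)^2$, $s_0=s-6\delta_0$, and $s_{n+1}=s_n-10\delta_n$. Choose $\delta_0$ so small that the widths stay above $1$ and the total loss of margin in Lemma~\ref{l:stab} is harmless. Let $E$ consist of the data of degree at most $\delta_0^{-10}$.

We construct admissible solutions of width $s_n+5\delta_n$, with left end datum $Z'_-$ and right end datum
\[
Z'_++e^{(n)}+Z^{(n)},\qquad e^{(n)}\in E,\qquad \|Z^{(n)}\|_{X_{s_n}}\le\varepsilon_n.
\]
Their linearizations $\cL_n$ will have the following property: every $Z\in X_{s_n}^2$ can be written as
\begin{equation}\label{e:solve}
Z=\cL_n\beta+e,\qquad e\in E,\qquad \|\beta\|_{\cH_{s_n-\delta_n}}+|e|\le K_n\|Z\|_{X_{s_n}}.
\end{equation}
For $n=0$ this follows from Lemma~\ref{l:stab} and Proposition~\ref{p:obs}, with $e^{(0)}=0$, $K_0$ fixed, and $\varepsilon_0$ as small as we wish.

Given stage $n$, apply \eqref{e:solve} to $Z^{(n)}$. Subtract $\chi\beta$ from $a$ and add $e$ to $e^{(n)}$. These corrections can be chosen continuously in the parameter. Indeed, by Lemma~\ref{l:stab}, a correction chosen for one value belongs to $\cH_{s_n-2\delta_n}$ for nearby values, and solves their equations up to an arbitrarily small error in $X_{s_{n+1}}$. We patch with a partition of unity.

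Write $Q_n=\exp(\delta_n^{-C})$ with $C$ large. By Lemma~\ref{l:stab} and Cauchy's estimates, the new solution is admissible of width $s_n-3\delta_n$. We may take $\varepsilon_{n+1}=Q_nK_n^2\varepsilon_n^2$, and
\[
\|(\cL_{n+1}-\cL_n)\beta'\|_{X_{s_{n+1}}}\le Q_nK_n\varepsilon_n\|\beta'\|_{\cH_{s_n-\delta_n}}.
\]

To recover \eqref{e:solve}, let $Z\in X_{s_{n+1}}^2$. Proposition~\ref{p:obs} gives $Z=\cL_{n+1}\beta+p$. Since $p$ has degree at most $\delta_{n+1}^{-10}$, we have $\|p\|_{X_{s_n}}\le Q_n\|Z\|$. By \eqref{e:solve}, $p=\cL_n\beta'+e$. Thus
\[
Z=\cL_{n+1}(\beta+\beta')+e+(\cL_n-\cL_{n+1})\beta'.
\]
If $Q_n^2K_n^2\varepsilon_n\le\frac12$, the last term has norm at most $\frac12\|Z\|$. A Neumann series then gives \eqref{e:solve} at stage $n+1$, with $K_{n+1}\lesssim Q_nK_n$.

Both $\log Q_n$ and $\log K_n$ grow polynomially in $n$. For small $\varepsilon_0$ we therefore have $\varepsilon_n\le\varepsilon_0^{(3/2)^n}$, and all the smallness conditions hold. The corrections converge uniformly in the parameter, and so do the solutions for $t$ near the real axis.
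\end{proof}

\section{Nontrapping metrics with prescribed area}\label{s:metric}

The radial operator $f^{-2}\partial_rf^2\partial_r$ comes from the metric $dr^2+f^2g_{S^2}$, which has a closed geodesic at every critical point of $f$. However, the operator depends only on the area form of the spheres. We remove the trapping by changing their shape.

\begin{prop}\label{p:metric}
Let $f_0>0$ be smooth on $[r_1,r_2]\subset(0,\infty)$, with $f_0'>0$ at both endpoints and $f_0(r_1)<f_0(r_2)$. Let $c_0>0$ and let $R$ be large. Let $f$ be any smooth extension of $Rf_0$ to $[0,\infty)$ such that
\begin{itemize}
\item $f=r$ near $0$, and $f'\ge c_0f>0$ on $(0,r_1]$;
\item $f'>0$ on $[r_2,\infty)$, and $f'=1$ for large $r$.
\end{itemize}
Then there is a smooth nontrapping metric $g=dr^2+g_r$ on $\R^3$, where $g_r$ has the same area form as $f^2g_{S^2}$ and equals $f^2g_{S^2}$ for $r\notin[r_1,r_2]$. The lower bound on $R$ is uniform when $f_0$ and its interval vary in a compact family.
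\end{prop}

\begin{proof}
Choose $b$ equal to $f$ outside a compact subset of $(r_1,r_2)$, such that $b/R$ is a fixed function with positive derivative on $[r_1,r_2]$. Put $\mu=2\log(f/b)$, so that $|\mu|+|\mu'|\le M$ independently of $R$. In polar coordinates $(z,\vartheta)$ on $S^2$ define
\[
g_r=L_1^2\,dz^2+L_2^2\,d\vartheta^2,\qquad L_1=be^{\chi\mu},\qquad L_2=be^{(1-\chi)\mu}\sin z.
\]
In this section $\chi(z)\in[0,1]$ is a smooth function which equals $\frac12$ near both poles, $0$ on an open interval $I\Subset(0,\pi/4)$, and $1$ on $[\pi/4,\pi-z_0]$. We require $M|\chi'|\le\frac12|\cot z|$, which is possible since $\int\cot z\,dz$ diverges at the poles. The small number $z_0$ is chosen below, after $\chi$ has been fixed on $[0,3\pi/4]$. The metric is smooth and has the required area form.

Suppose that trapping occurs for arbitrarily large $R$. Taking limits of time translates, we find a unit speed geodesic on which $r$ attains its maximum at time $0$. This maximum lies in $[r_1,r_2]$, since the other spheres are strictly convex. Write the tangential momentum as $R\eta$, where $\eta=p\,dz+l\,d\vartheta$. Then $|\eta|\lesssim1$ at all times, $|\eta|\sim1$ at time $0$, and $l$ is constant. Moreover
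\[
\ddot r=R^2\Bigl(\frac{p^2}{L_1^2}\partial_r\log L_1+\frac{l^2}{L_2^2}\partial_r\log L_2\Bigr).
\]
Hence, for a small $\varepsilon$ independent of $R$ and $z_0$, we have $\ddot r\gtrsim|\eta|^2$ on the open set
\[
\mathcal G=\{\pi/4<z<\pi-z_0,\ |p|<\varepsilon|l|\}\cup\{z\in I,\ |l|<\varepsilon|p|\}.
\]

Introduce the time $d\varsigma=R\,dt/L_1^2$. The motion in $T^*S^2$ is uniformly Lipschitz in $\varsigma$, and $|\eta|$ has derivative $O(|\eta|^2)$. Thus $|\eta|\gtrsim(1+|\varsigma|)^{-1}$, and unit speed gives $L_1\gtrsim R|\eta|$. Away from the poles,
\begin{equation}\label{e:angular}
z'=p,\qquad \Bigl|p'-\gamma\,l^2\frac{\cot z}{\sin^2z}\Bigr|\le M|\chi'|p^2
\end{equation}
for a function $\gamma\sim_M1$. As $R\to\infty$, a subsequence converges to a curve in $T^*S^2\setminus0$ satisfying the same inequalities. This curve avoids $\mathcal G$. Otherwise we would have $\ddot r\gtrsim1$ on a time interval of length $\gtrsim R$, contradicting $0\le r\le r_2$.

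If $l=0$, the limiting curve runs along a meridian for an infinite length. It crosses $I$ and so enters $\mathcal G$.

Suppose that $l\ne0$. Then the curve stays away from the poles. After taking a further limit of translates, $z$ attains its maximum, and there $p=0$. By \eqref{e:angular} the maximum is at least $\pi/2$. Since $\mathcal G$ is avoided, it is at least $\pi-z_0$. From that point \eqref{e:angular} forces $z$ to decrease to $3\pi/4$. Integrating over $[3\pi/4,\pi-z_0]$, where $\chi'=0$, gives $p^2\gtrsim l^2/z_0^2$ at $z=3\pi/4$.

Between $3\pi/4$ and $I$ we have $|d(p^2)/dz|\lesssim p^2+l^2$, with a constant independent of $z_0$. For small $z_0$, Gronwall's inequality shows that the curve reaches $I$ with $|l|<\varepsilon|p|$. So it enters $\mathcal G$, a contradiction. All constants are locally uniform in $f_0$.
\end{proof}

\section{Construction of the breathers}\label{s:proof}

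\begin{proof}[Proof of Theorem~\ref{t:main}]
Take the medium of Section~\ref{s:exact}. We connect its left end to infinity and its right end to the origin.

Since $Z_+$ has two nonzero modes, $d\J(Z_+)$ is invertible on some plane $E_0\subset E$. Write $E=E_0\oplus E_1$. For $\theta$ in a small closed ball $\B\subset E_1$, the implicit function theorem gives a small $\pi(\theta)\in\theta+E_0$ with $\J(Z_++\pi(\theta))=0$. We take $\B$ so small that all data compared below lie in a neighborhood of $Z_+$ on which $\J$ is injective along translates of $E_0$.

\subsubsection*{The chains}
By Proposition~\ref{p:rest}, there are families $W_\theta$ and chains which carry data arbitrarily close to $Z_++\pi(\theta)$ to $(W_\theta,0)$. By Proposition~\ref{p:seed}, there is a chain which carries $(\sigma,k\sigma)$ arbitrarily close to $Z_-$, for some closed polynomial $\sigma$. Here we use that a spring of strength $\mu$ maps $\mu^{-1}(k^{-1}W,W)$ to $(W,0)+O(1/\mu)$.

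By Lemma~\ref{l:CK}, we may replace the chains by smooth positive media, continuous in $\theta$, which join smoothly to the given one. Pass to the form \eqref{e:radial}, with $r$ now increasing outward from $r_0$ to $r_2$. Since changes on short intervals are harmless, we arrange that $A=1$ and $A'>0$ at both ends. We also arrange that $a=1$ near $r_0$, and that $a$ equals a small constant $a_\infty$ near $r_2$.

\subsubsection*{The origin}
Translate $r$ so that $r_0$ is small. Extend $a=1$ to $[0,r_0]$. Extend $A$ to $[r_1,r_0]$, where $r_1=r_0/2$, with $A'>0$ and $A(r_1)$ small. For large $R$, extend $f=R\sqrt A$ as in Proposition~\ref{p:metric}, with $f'=1$ beyond $r_3=r_2+1/R$ and $f(r_3)=R+O(1)$. Put $A=f^2/R^2$ everywhere, and $a=a_\infty$ beyond $r_2$.

Solve
\[
U(r)=W_\theta+\int_0^rQ\,dr',\qquad Q(r)=\int_0^r\frac{A(r')}{A(r)}\bigl(aF(U)-\Lambda U\bigr)\,dr'
\]
on $[0,r_0]$ by the Cauchy--Kovalevskaya iteration. The kernel is at most $1$. Hence the datum at $r_0$ is $(W_\theta,0)+O(r_0)$ in $X_{3/2}^2$, uniformly in $R$ and $\theta$.

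\subsubsection*{Infinity}
For $x=r-r_3\ge0$, the function $w=fU/R$ must solve $w''+\Lambda w=G$, where $G=a_\infty(R/f)^4F(w)$. We solve
\[
w=e^{-kx}\sigma-\int_0^\infty\frac{e^{-k|x-x'|}}{2k}G_c\,dx'+\int_x^\infty\frac{\sin k(x'-x)}{k}G_o\,dx'
\]
by contraction in the norm $\sup e^{k_{-1}x/2}\|w(x)\|_{X_2}$. This is possible for small $a_\infty$. The inward datum $(U,-AU_r)$ at $r_2$ tends to $(\sigma,k\sigma)$ as $a_\infty\to0$ and $R\to\infty$.

\subsubsection*{Matching}
We now have exact solutions on both sides of the medium of Section~\ref{s:exact}. Their data $\tilde Z_-$ and $\tilde Z_+(\theta)$ have zero flux. They are as close as we wish to $Z_-$ and $Z_++\pi(\theta)$, uniformly for large $R$. Fix $R$ so large that Proposition~\ref{p:metric} applies for all $\theta$.

Apply Proposition~\ref{p:exact} to $Z'_-=\tilde Z_-$ and $Z'_+=\tilde Z_+-\pi$. The corrected medium carries $\tilde Z_-$ to
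\[
\tilde Z_+(\theta)-\pi(\theta)+e(\theta),
\]
and we may assume that the $E_1$ component of $e$ maps $\B$ into itself. At a Brouwer fixed point we have $e(\theta)-\pi(\theta)\in E_0$. Both the displayed datum and $\tilde Z_+(\theta)$ have zero flux, so they are equal. Thus the three pieces form one solution $U$ of \eqref{e:radial} on $[0,\infty)$. It is nonzero because its datum is close to $Z_+$.

Let $g$ be the metric of Proposition~\ref{p:metric}. On functions of $r$ we have $\Delta_g=A^{-1}\partial_rA\partial_r$. So $u=e^{-i\omega t}U$ solves \eqref{e:main}. It is analytic in $t$, and elliptic regularity makes it smooth at the origin. Multiplying $u$ by $a_\infty^{1/4}$ replaces $a$ by $a/a_\infty$. A radial change of coordinates with $|x|=f$ for large $r$ makes $g$ Euclidean outside a ball. The energy-critical scaling turns that ball into the unit ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:variants}]
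Put $\phi=(a/a_\infty)^{1/4}$, and let $u$ be the normalized solution.

For (a), repeat the construction with $f=R\sqrt A/\phi$. Proposition~\ref{p:metric} still applies uniformly, because $a$ is constant near both ends and the corrections $\chi\beta$ range over a precompact subset of $C^\infty$. On functions of $r$,
\[
(\Delta_g-V)\phi=\phi\,A^{-1}\partial_rA\partial_r,\qquad V=\phi^{-1}(\Delta_g\phi)\in C_0^\infty.
\]
Hence $\phi u$ solves the equation in (a). Moreover
\[
\int|dw|_g^2+V|w|^2\,dg=\int\phi^2|d(w/\phi)|_g^2\,dg\gtrsim\|w\|_{\dot H^1}^2,
\]
since multiplication by $\phi$ is bounded on $\dot H^1$.

For (b), keep $f=R\sqrt A$. It suffices to arrange that
\begin{equation}\label{e:volume}
\int_0^{r_3}\phi^{-2}f^2\,dr=f(r_3)^3/3.
\end{equation}
Indeed, the radial coordinate defined by $|x|^2d|x|=\phi^{-2}f^2\,dr$ then equals $f$ beyond $r_3$. In this coordinate $|g|=\phi^4$, so $\phi u$ solves the equation in (b).

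To obtain \eqref{e:volume}, divide $a$ by $(1+\mu\rho)^2$, where $\rho\ge0$ is a nonzero bump function in $(r_1,r_0)$ and $0\le\mu\le\mu_R$. The estimate at the origin is uniform in $\mu$. At $\mu=0$ the left side of \eqref{e:volume} is $O(R^2)$, and so is smaller than the right side. At $\mu=\mu_R$ it is larger, if $\mu_R$ is large enough. Include $\mu$ among the parameters in Proposition~\ref{p:exact}. Brouwer's theorem on $\B\times[0,\mu_R]$ then solves the matching equation and \eqref{e:volume} together.
\end{proof}

\end{document}
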